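\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\R}{\mathbb{R}}

\title{Extremal dissections of convex 3-polytopes\\ by counting edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A dissection cuts a convex $3$-polytope into tetrahedra spanned by its
vertices, and it is a triangulation if the tetrahedra meet face to face.
De Loera, Santos and Takeuchi showed that a dissection can be larger than
every triangulation, and they bounded its size in terms of the number of
vertices. We give a simpler proof of their theorem. Both bounds follow from
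one identity, obtained by adding up angles of plane triangles. All the
examples are handled by one obstruction involving four edges. No computer
calculation is needed.
\end{abstract}

\section{Introduction}

Let $P\subset\R^3$ be a convex $3$-polytope with $n$ vertices. A
\emph{dissection} of $P$ is a set $D$ of tetrahedra, spanned by vertices of
$P$, that have disjoint interiors and cover $P$. Its \emph{size} is $|D|$. If
any two tetrahedra meet in a common face, possibly empty, then $D$ is a
\emph{triangulation}; otherwise it is \emph{mismatching}. The words
\emph{maximal} and \emph{minimal} refer to size. The \emph{faces} of $D$ are
the faces of its tetrahedra. A face, or a segment between two vertices of
$P$, is \emph{interior} if it is not contained in $\partial P$. By convexity,
its relative interior then lies in the interior of $P$.

Mismatching changes the range of possible sizes. Below, Brehm, De Loera and
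Richter-Gebert \cite{BBDR} found polytopes whose minimal dissections are
smaller than their minimal triangulations. For maximal size, the first
examples are due to Lagarias and Ziegler and use interior points (see the
account in \cite{DST}). De Loera, Santos and Takeuchi then proved the
following result, which is the subject of this paper.

\begin{theorem}[{\cite[Theorem 1.1]{DST}}]\label{main}\leavevmode
\begin{enumerate}
\item There are simplicial $3$-polytopes with arbitrarily many vertices whose
maximal dissections are mismatching and exceed their maximal triangulations
by an amount linear in the number of vertices
(Proposition~\ref{family}).
\item
\begin{enumerate}
\item Some lattice $3$-polytope with $8$ vertices and no other lattice points
has a dissection larger than all its triangulations.
\item Some $3$-polytope with $8$ vertices has both a dissection smaller than
all its triangulations and a dissection larger than all of them.
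\end{enumerate}
(Proposition~\ref{eight}.)
\item Every mismatching dissection $D$ of a $3$-polytope with $n$ vertices
satisfies $n-2\le |D|\le\binom{n-2}{2}$ (Proposition~\ref{bounds}).
\end{enumerate}
\end{theorem}

The starting point is the classical formula for a triangulation $T$ (see
\cite{EPW}):
\begin{equation}\label{euler}
|T|=n-3+\#\{\text{interior edges of }T\}.
\end{equation}
In \cite{DST}, part 3 is proved by turning a dissection into an abstract
triangulation. The mismatched regions are shown to be convex polygons, are
inflated to holes, and are filled in two ways: with new vertices for the
lower bound, and with sequences of flips for the upper bound, which then comes
from the Upper Bound Theorem for spheres. We show instead that \eqref{euler}
already holds for every dissection, provided that the edges along which it
mismatches are counted with weight $\frac12$. Both bounds are then immediate.

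For parts 1 and 2 we keep the constructions of \cite{DST}, and the two
polytopes with eight vertices are theirs in different coordinates. The
dissections in Lemma~\ref{half}, the observation in Lemma~\ref{spokes} and the
use of \eqref{euler} also come from that paper. All are proved again here. The
simplification is Lemma~\ref{four}, which gives four edges that no
triangulation contains together. It takes the place of three separate
arguments in \cite{DST}: an analysis of the components of two links for
part~1, a search through lattice planes for part~2(a), and an integer
programming computation for part~2(b).

Section~\ref{examples} treats the examples. Section~\ref{sizes} proves the
bounds, and also \eqref{euler}, without using Section~\ref{examples}. The
separate results of \cite{DST} on cubes, prisms and Archimedean solids are not
considered.

\section{Large dissections of 3-polytopes}\label{examples}

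We first fix notation. For $t>0$ put
\[
v_\pm=(0,\pm2t,1),\qquad u_\pm=(\pm2t,0,-1),
\]
and let $V$ and $U$ be the segments $v_-v_+$ and $u_-u_+$. Identify the plane
$z=0$ with $\R^2$, with $x$ increasing to the east and $y$ to the north. The
midpoints of the four segments $u_iv_j$ are the corners of the square
$S=\frac12(U+V)=[-t,t]^2$. For a convex $m$-gon $Q$ in this plane, let
\[
P=P(Q,t)=\conv(Q\cup U\cup V),\qquad K=\conv(Q\cup S).
\]
We always assume the following.
\begin{itemize}
\item[(A)] Every vertex of $Q$ is a vertex of $K$ and lies outside $S$.
\item[(B)] The vertices of $Q$ have distinct $x$-coordinates, the least below
$-t$ and the greatest above $t$. The same holds for their $y$-coordinates.
\end{itemize}
The map $(x,y,z)\mapsto(y,x,-z)$ exchanges $U$ and $V$ and preserves these
assumptions. So every statement about $V$ has a twin about $U$.

For $0\le z\le1$, the slice of $P$ at height $z$ is
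\begin{equation}\label{slice}
(1-z)K+zV.
\end{equation}
Indeed, a convex combination $\alpha q+\beta u+\gamma v$ of points of $Q$,
$U$, $V$ has height $z=\gamma-\beta$ and equals
$\alpha q+2\beta\,\frac{u+v}{2}+zv$; the other inclusion is clear. In
particular the slice at height $0$ is $K$, and a point of it is interior to
$P$ exactly when it is interior to $K$. By (A), omitting a vertex of $Q$ would
shrink this slice. Hence $P$ has $m+4$ vertices: those of $Q$, $U$ and $V$.

\begin{lemma}\label{half}
Take a triangulation of $K$ and a path $\Gamma$ of its edges that runs, with
$x$ increasing, from the westernmost to the easternmost vertex. Join the
triangles north of $\Gamma$ to $v_+$, those south of $\Gamma$ to $v_-$, and the
edges of $\Gamma$ to $V$. The resulting tetrahedra tile $P\cap\{z\ge0\}$.
\end{lemma}

\begin{proof}
For $0<z<1$ the slice \eqref{slice} is, up to scale, $K$ plus a north--south
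segment. It is obtained by cutting $K$ along $\Gamma$, sliding the two parts
apart, and filling the gap with the parallelograms swept out by the edges of
$\Gamma$. These pieces are the slices of our tetrahedra.
\end{proof}

If $K=Q$, the path can have any number of edges from $1$ to $m-1$, and there
are $m-2$ triangles. We may treat the two halves of $P$ independently, so
\begin{equation}\label{twosizes}
\text{if $S\subset Q$, then $P$ has dissections of sizes $2m-2$ and $4m-6$.}
\end{equation}

We turn to triangulations. A \emph{$V$-spoke} at a vertex $p$ of $Q$ is an
interior segment of the form $pv_\pm$, and \emph{$U$-spokes} are defined
likewise. An interior edge is a spoke, or joins two vertices of $Q$, or is one
of the four segments $u_iv_j$.

\begin{lemma}\label{spokes}
The westernmost and easternmost vertices of $Q$ have no $V$-spoke. Every other
vertex $p$ has exactly one: $pv_-$ if $p$ is on the northern boundary of $K$,
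and $pv_+$ if it is on the southern boundary. A triangulation containing this
spoke contains the triangle $pv_-v_+$.
\end{lemma}

\begin{proof}
Write $\{v,v'\}=\{v_-,v_+\}$. Let $\lambda$ be a nonzero linear function of
$x,y$ whose maximum on $K$ is attained at $p$, and consider the affine
function
\[
\varphi=\lambda-(1-z)\lambda(p)-z\lambda(v).
\]
It vanishes on $pv$ and is nonpositive on $K$. It is also nonpositive at
$u_\pm$, since the midpoint of $u_\pm v$ lies in $K$. At the one remaining
vertex, $\varphi(v')=\lambda(v')-\lambda(v)$.

A supporting plane of $P$ through $pv$ meets $z=0$ in a supporting line of
$K$, so it is given by such a $\varphi$. Hence $pv\subset\partial P$ if and
only if $\lambda(v')\le\lambda(v)$ for some $\lambda$. At the westernmost and
easternmost vertices we can take $\lambda=\mp x$. At any other vertex, the
coefficient of $y$ in $\lambda$ is always positive (northern boundary) or always
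negative (southern boundary). This gives the list of spokes.

If $pv$ is an interior edge of a triangulation, the tetrahedra containing it
cover a neighborhood of its midpoint. One of them therefore has a vertex with
$\varphi>0$, and this vertex can only be $v'$.
\end{proof}

Call a diagonal $pq$ of $Q$ \emph{steep} if no number strictly between $x(p)$
and $x(q)$ is $\pm t$ or the $x$-coordinate of a vertex of $Q$. Call it
\emph{flat} if the same holds with $y$ in place of $x$.

\begin{lemma}\label{four}
Suppose that a steep diagonal $pq$ crosses a flat diagonal $rs$. Then no
triangulation of $P$ contains $V$-spokes at $p$ and $q$ together with
$U$-spokes at $r$ and $s$.
\end{lemma}

\begin{proof}
Suppose that $T$ does. The triangles of $T$ containing $V$ are arranged like
the pages of a book, and two consecutive ones are facets of a common
tetrahedron. They are ordered by the $x$-coordinate at which they meet the
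plane $z=0$. This is $x(w)$ if the third vertex $w$ lies in $Q$, and $\pm t$
if $w=u_\pm$. By Lemma~\ref{spokes}, both $pv_-v_+$ and $qv_-v_+$ occur, and
they are consecutive because $pq$ is steep. So $pq$ is an edge of $T$. By the
twin argument so is $rs$, but edges of a triangulation cannot cross.
\end{proof}

Part 1 of Theorem~\ref{main} now needs only a polygon with many such
crossings.

\begin{proposition}\label{family}
For every $m=4k\ge16$ there is a simplicial $3$-polytope with $m+4$ vertices
that has a dissection of size $4m-6$ and no triangulation of size greater
than $7m/2$.
\end{proposition}

\begin{proof}
Choose $0<\alpha_1<\dots<\alpha_k<1$ and put $\beta_i=\sqrt{1-\alpha_i^2}$.
Consider the $m$-gon with vertices $(\pm\alpha_i,\pm\beta_i)$ on the unit
circle. Fix $0<t<\min(\alpha_1,\beta_k)$, so that $S$ lies in its interior.
For $1\le i<k$, the vertical diagonal $x=\alpha_i$ crosses the horizontal
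diagonal $y=\beta_{i+1}$, because $(\alpha_i,\beta_{i+1})$ is inside the
circle. Likewise $x=-\alpha_i$ crosses $y=-\beta_{i+1}$.

Rotate the polygon through a sufficiently small nonzero angle and call the
result $Q$. Then $S$ is still in its interior, (A) and (B) hold, the vertical
diagonals have become steep, and the horizontal ones have become flat.

The polytope $P=P(Q,t)$ is simplicial. Indeed, no facet meets both $U$ and
$V$, since all the $u_iv_j$ are interior, and no facet contains three vertices
of $Q$. A facet with four vertices would thus make a side of $Q$ parallel to
$U$ or $V$, contrary to (B).

By \eqref{twosizes}, $P$ has a dissection of size $4m-6$. By
Lemma~\ref{spokes} it has $2m-4$ spokes. Our $m/2-2$ crossings determine
disjoint quadruples of spokes, and by Lemma~\ref{four} a triangulation $T$
omits a spoke from each. The other interior edges of $T$ are at most $m-3$
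noncrossing diagonals of $Q$ and at most four segments $u_iv_j$. So
\eqref{euler} gives
\[
|T|\le(m+1)+\Bigl(2m-4-\bigl(\tfrac m2-2\bigr)\Bigr)+(m-3)+4=\frac{7m}{2}.
\qedhere
\]
\end{proof}

The gap is therefore at least $m/2-6>0$, and in particular every maximal
dissection is mismatching. The gap is also at most linear. Each tetrahedron
uses one of the four vertices $u_\pm,v_\pm$, and by \eqref{local} below a
vertex lies in fewer than $2(m+4)$ tetrahedra of any dissection.

The two examples for part 2 come from a single parallelogram.

\begin{proposition}\label{eight}
Let $Q=\{|x+y|\le4,\ |x-y|\le2\}$.
\begin{enumerate}
\item $P(Q,2)$ is affinely equivalent to a lattice polytope whose only lattice
points are its $8$ vertices. It has a dissection of size $12$, and its
triangulations have size at most $11$.
\item $P(Q,1)$ has $8$ vertices and dissections of sizes $6$ and $10$. Its
triangulations have size at least $7$ and at most $9$.
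\end{enumerate}
\end{proposition}

\begin{proof}
The vertices of $Q$ are $a=(1,3)$, $b=(3,1)$, $a'=-a$ and $b'=-b$. For $t=1$
we have $K=Q$. For $t=2$, $K$ is a hexagon whose two further vertices are
$c=(-2,2)$ and $-c$. In both cases (A) and (B) hold, $aa'$ is steep, $bb'$ is
flat, and the spokes are
\[
av_-,\qquad a'v_+,\qquad bu_-,\qquad b'u_+.
\]
A triangulation contains at most one of the diagonals $aa'$, $bb'$ and, by
Lemma~\ref{four}, at most three spokes.

(1) Let $t=2$. The corners of $S$ and the sides $ab$, $a'b'$ lie in
$\partial K$. So the only other possible interior edges are $ab'$ and $a'b$,
and \eqref{euler} gives $|T|\le5+(1+3+2)=11$.

Apply Lemma~\ref{half} to the upper half of $P$ with the path $b'a'ab$, and
its twin to the lower half with the path $a'b'ba$. In both triangulations of
$K$ use the edges $ab'$ and $a'b$. Each half receives $4+3$ tetrahedra. The
triangle $ab'c$ lies north of the first path and west of the second, so it is
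joined to $v_+$ and to $u_-$. Since $c$ is the midpoint of $u_-v_+$, these two
tetrahedra merge into the single tetrahedron $ab'u_-v_+$. The same happens at
$-c$. We obtain a dissection of size $14-2=12$.

Finally, the invertible affine map
\[
(x,y,z)\longmapsto\Bigl(\frac{y-x-2z+2}{4},\ \frac{x+y+4}{8},\ z\Bigr)
\]
acts on the vertices as follows:
\begin{align*}
a',\ v_-,\ b',\ u_-&\longmapsto(0,0,0),\ (-1,0,1),\ (1,0,0),\ (2,0,-1),\\
b,\ v_+,\ a,\ u_+&\longmapsto(0,1,0),\ (1,1,1),\ (1,1,0),\ (0,1,-1).
\end{align*}
These are two lattice parallelograms of area $1$ in the planes $y=0$ and
$y=1$. Their convex hull therefore contains no further lattice point.

(2) Let $t=1$. The dissections are given by \eqref{twosizes}. Of the corners
of $S$, exactly $\pm(1,1)$ are interior to $Q$. So the remaining interior
segments are $u_+v_+$ and $u_-v_-$. The identities
\[
2a+v_-=u_++2v_+,\qquad 2b+u_-=2u_++v_+
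\]
show that $u_+v_+$ crosses the spokes $av_-$ and $bu_-$. By the half-turn about
the $z$-axis, $u_-v_-$ crosses the other two spokes. A triangulation containing
$0$, $1$ or $2$ of these two segments thus has at most $3$, $2$ or $0$ spokes,
respectively. With one diagonal of $Q$ this makes at most four interior edges,
so $|T|\le9$.

For the lower bound, note that the eight interior segments form the cycle
\[
a,\ a',\ v_+,\ u_+,\ b',\ b,\ u_-,\ v_-,\ a,
\]
which alternates between the quadrilateral facets $F$ and $F'$ in the planes
$y-x=2$ and $y-x=-2$. So each vertex of $F'$ has interior segments to two of
the four vertices of $F$. A triangulation splits $F$ into two triangles and
joins each to an apex in $F'$. If the apexes coincide, both interior segments
at that apex are edges. If they differ, at least one interior segment at each
apex is an edge. In either case there are two interior edges, so $|T|\ge7$.
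\end{proof}

\section{Bounds on the size of a dissection}\label{sizes}

Now let $D$ be a dissection of an arbitrary convex $3$-polytope $P$ with $n$
vertices. Call an interior edge of $D$ \emph{full} if the tetrahedra having it
as an edge surround it, that is, if their dihedral angles there add up to
$2\pi$. Call the other interior edges \emph{half edges}. In a triangulation
every interior edge is full.

\begin{lemma}\label{boundary}
The faces of $D$ contained in $\partial P$ form a triangulation of
$\partial P$, with $3n-6$ edges. If $D$ has no half edge, then $D$ is a
triangulation.
\end{lemma}

\begin{proof}
The boundary triangles of $D$ cover $\partial P$. Near a relative interior
point of one of them, $P$ coincides with a single tetrahedron, so no edge or
other triangle of $D$ contains that point. A boundary edge is therefore
covered by sides of boundary triangles. It equals one of these sides, because
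no three vertices of $P$ are collinear. Two boundary edges cannot cross, since
one would enter a boundary triangle adjacent to the other. Thus distinct
boundary faces have disjoint relative interiors, and they triangulate
$\partial P$. Euler's formula gives the number of edges.

Suppose that there is no half edge. Let $\sigma,\tau\in D$, let $w$ be an
extreme point of $\sigma\cap\tau$, and let $F$ and $G$ be the faces of $\sigma$
and $\tau$ that contain $w$ in their relative interiors. If both had dimension
at least $2$, then $F\cap G$ would contain a segment centered at $w$. So we may
assume $\dim F\le1$. If $w\in\partial P$, then $F$ and $G$ are boundary faces,
and $F=G$. Otherwise $F$ is a full edge. The tetrahedra with edge $F$ then
cover a neighborhood of $w$, so $\tau$ is one of them, and again $F=G$. As $w$
is extreme, this forces $F=G=\{w\}$. Hence $\sigma\cap\tau$ is spanned by
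common vertices of $\sigma$ and $\tau$, and is a face of both.
\end{proof}

\begin{lemma}\label{identity}
If $D$ has $f$ full edges and $h$ half edges, then
\[
|D|=n-3+f+\frac h2.
\]
\end{lemma}

\begin{proof}
Cut $P$ by a plane that separates a vertex $p$ from all the others. The
section is a convex polygon tiled by $d_p$ triangles, one for each tetrahedron
at $p$. The points that are corners of these triangles correspond bijectively
to the edges of $D$ at $p$. Say that $b_p$ of these edges are on the boundary,
$f_p$ are full and $h_p$ are half edges.

Add up the angles of the triangles. A corner on the boundary of the polygon
cannot lie inside a side of another triangle, which would leave no room for
it. So the boundary corners contribute $(b_p-2)\pi$, the angle sum of a
$b_p$-gon with straight angles allowed. A full edge contributes $2\pi$. The
point given by a half edge is not surrounded by the triangles with a corner
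there, so it lies inside a side of another triangle. There is room for only
one such triangle, so a half edge contributes $\pi$. Dividing by $\pi$, we get
\begin{equation}\label{local}
d_p=b_p-2+2f_p+h_p.
\end{equation}
Now sum over $p$. Each tetrahedron is counted four times and each edge twice,
so
\[
4|D|=2(3n-6)-2n+4f+2h.\qedhere
\]
\end{proof}

The case $h=0$ is \eqref{euler}. The planar count \eqref{local} is well known
in the study of tilings by triangles; see \cite[Lemma~2]{Beeson} for the angle
argument and \cite[Section~2]{KPT} for a derivation from Euler's formula.

\begin{proposition}\label{bounds}
Every dissection $D$ of a convex $3$-polytope with $n$ vertices satisfies
\[
n-3\le|D|\le\binom{n-2}{2}.
\]
If $D$ is mismatching, both inequalities are strict. In particular
$|D|\ge n-2$ in that case.
\end{proposition}

\begin{proof}
There are at most $\binom n2-(3n-6)$ interior edges. By Lemma~\ref{identity},
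\[
n-3+\frac h2\ \le\ |D|\ \le\ n-3+\binom n2-(3n-6)-\frac h2
\ =\ \binom{n-2}{2}-\frac h2.
\]
If $D$ is mismatching, then $h>0$ by Lemma~\ref{boundary}.
\end{proof}

This completes the proof of Theorem~\ref{main}, with the upper bound for
mismatching dissections lowered by one.

\begin{remark}
The proof of Lemma~\ref{identity} uses the fact that all triangles have the
same angle sum. Tetrahedra do not, so the argument does not answer the
question, raised in \cite{DST}, of the correct upper bound for dissections in
dimension four and higher.
\end{remark}

\end{document}
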